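\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pl}{\widehat{\mu}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Kl}{Kl}
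\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}

\title{Kuznetsov formulas with optimal non-archimedean test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove a Kuznetsov formula for $\operatorname{GL}_2$ over any number field, with any unitary central character, in which a spectral test function is chosen at each of finitely many places and the geometric side is given by Bessel transforms. The test functions need only be holomorphic and integrable in a tube of half-width greater than $1/4$ about the tempered dual, and no type of local component is excluded. For $\operatorname{PGL}_2(\Q_p)$ we determine exactly which test functions of bounded conductor give an absolutely convergent formula: those whose Fourier coefficients are summable against $p^{|j|/4}(1+|j|)^{8/(3\pi)-1}$.
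\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Motivation and main results}
In level one, the formulas of Petersson, Bruggeman and Kuznetsov combine into the identity
\begin{multline}\label{eq:classical}
\sum_{\pi\text{ cuspidal}}h_\infty(\pi_\infty)\frac{\lambda_\pi(m)\lambda_\pi(n)}{2L(1,\pi,\Ad)}+(\text{continuous term})\\
=\delta_{m=n}\int h_\infty\,d\Pl+\sum_{\pm}\sum_{c\geq1}\frac{S(\pm m,n;c)}{\sqrt{mn}}H_\infty\Big(\pm\frac{mn}{c^2}\Big),
\end{multline}
where $\Pl$ is the Plancherel measure and $H_\infty$ is the integral of $h_\infty$ against the Bessel functions of $\operatorname{PGL}_2(\R)$. Much of the strength of \eqref{eq:classical} comes from the freedom in choosing $h_\infty$.

Di Scipio \cite[Thm 1.1.2]{DiS} recently proved a version of \eqref{eq:classical} with a second test function $h_p$ on the dual of $\operatorname{PGL}_2(\Q_p)$, which enters the geometric side through a $p$-adic Bessel transform. There $h_p$ is a finite linear combination of a polynomial on the unramified component and indicator functions of certain ramified components. It must vanish on all twists of the Steinberg representation and on the ramified quadratic twists of unramified representations. The proof uses compactly supported newform projectors, and these do not always exist \cite[Prop.~3.1.4]{DiS}.

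This paper removes those restrictions and then determines how far the formula extends. We first prove it over any number field and at any finite set of places, under one hypothesis that reads the same at every place. We then return to the setting of \cite{DiS} and give a necessary and sufficient condition on $h_p$.

\subsubsection{The space of test functions and the transforms}
Let $F$ be a number field, $\omega$ a unitary Hecke character, and $E=F_v$ any completion. In local discussions we drop the index $v$. Measures are fixed in Section \ref{sec:notation}.

For a quasi-character $\chi$ of $E^\times$ write $|\chi|=|\cdot|^{\re\chi}$, let $C(\chi)$ be its analytic conductor, and put $\X_\tau=\{\chi:\re\chi=\tau\}$. We parametrise the principal series with central character $\omega$ by
$$I(\chi)=\pi(\omega\chi,\chi^{-1}).$$
For $|\re\chi|<1/2$ this is irreducible and isomorphic to $I(\chi')$, where $\chi'=\omega^{-1}\chi^{-1}$. Let $\Pi^2$ be the set of discrete series with central character $\omega$, and $d_\pi$ the formal degree. For $0<\sigma<1/2$ consider the tube
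$$\Pi(\sigma)=\Pi^2\sqcup\{I(\chi):|\re\chi|<\sigma\}.$$
Its \emph{components} are the points of $\Pi^2$ and the families $I(\chi|\cdot|^s)$. Let $\cS_\sigma(E)$ be the space of functions $h$ on $\Pi(\sigma)$ such that $h(I(\chi))$ is holomorphic in $\chi$ and
\begin{equation}\label{eq:norm}
\|h\|_\sigma:=\sum_{\pi\in\Pi^2}d_\pi|h(\pi)|+\int_{-\sigma}^{\sigma}\int_{\X_\tau}|h(I(\chi))|\,C(\chi)\,d\chi\,d\tau<\infty .
\end{equation}
No relation is imposed between the values of $h$ on different components. With $j_\pi$ the Bessel function of Section \ref{sec:bessel}, define
\begin{equation}\label{eq:transform}
\delta(h)=\int h(\pi)\,d\Pl(\pi),\qquad H(x)=\int h(\pi)j_\pi(x)\,d\Pl(\pi)\qquad(x\in E^\times).
\end{equation}

\subsubsection{Statement of the results}
Let $S$ be a finite set of places containing the archimedean ones and those at which $F/\Q$ or $\omega$ ramifies. Let $\cO_S$ be the ring of $S$-integers.

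\begin{theorem}[Spectral-geometric formula]\label{thm:main}
Let $1/4<\sigma<1/2$, let $h_v\in\cS_\sigma(F_v)$ for $v\in S$, and put $h(\pi)=\prod_{v\in S}h_v(\pi_v)$. For all non-zero ideals $\fm,\fn$ of $\cO_S$ we have
\begin{multline}\label{eq:main}
\sum_{\pi}h(\pi)\frac{\lambda_\pi(\fm)\overline{\lambda_\pi(\fn)}}{2L^S(1,\pi,\Ad)}
+\frac1{4\pi r_S}\sum_\chi\int_{-\infty}^\infty h(I(\chi|\cdot|^{it}))\frac{\lambda_{\chi,t}(\fm)\overline{\lambda_{\chi,t}(\fn)}}{|L^S(1+2it,\omega\chi^2)|^2}\,dt\\
=\delta_{\fm=\fn}\prod_{v\in S}\delta(h_v)+\sum_{x\in F^\times}\Kl(\fm,\fn;x)\prod_{v\in S}H_v(x),
\end{multline}
and both sides converge absolutely. Here:
\begin{itemize}[itemsep=0em]
\item $\pi$ runs over the cuspidal representations of $\operatorname{GL}_2(\A)$ with central character $\omega$ that are unramified outside $S$, and $L^S(s,\pi)=\sum\lambda_\pi(\fm)N\fm^{-s}$;
\item $\chi$ runs over the unitary Hecke characters unramified outside $S$, modulo the characters $|\cdot|^{it}$; we write $\lambda_{\chi,t}=\lambda_{I(\chi|\cdot|^{it})}$ and $r_S=\operatorname{Res}_{s=1}\zeta_F^S(s)$;
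\item $\Kl(\fm,\fn;x)=0$ unless $x\cO_S=\fm\fn\fc^{-2}$ for an integral ideal $\fc$. In that case, with $m_v,n_v,c_v$ local generators of $\fm,\fn,\fc$,
\begin{equation}\label{eq:Kl}
\Kl(\fm,\fn;x)=\frac{\omega(\fc\fn^{-1})}{\sqrt{N(\fm\fn)}}\prod_{v\mid\fc}\ \sum_{\substack{a,d\bmod c_v\\ ad\equiv xc_v^2/(m_vn_v)}}\psi_v\Big(\frac{m_va+n_vd}{c_v}\Big).
\end{equation}
\end{itemize}
\end{theorem}

For the rest of this subsection let $F=\Q$, $\omega=1$, $S=\{\infty,p\}$, and let $m,n\geq1$ be prime to $p$. The sum over $x$ in \eqref{eq:main} is then $\sum_{k\in\Z}G_k$, where
\begin{equation}\label{eq:Gk}
G_k=\sum_\pm\sum_{\substack{c\geq1\\ p\nmid c}}\frac{S(\pm p^km,n;c)}{\sqrt{mn}}H_\infty\Big(\pm\frac{p^kmn}{c^2}\Big)H_p\Big(\pm\frac{p^kmn}{c^2}\Big).
\end{equation}
In the Kloosterman sum, negative powers of $p$ are taken modulo $c$.

\begin{remark}
The spectral weights of \cite{DiS} are ours multiplied by $\pi/(\zeta_p(2)\mathcal L_{\pi_p}(1))$, where $1/\mathcal L_{\pi_p}(1)$ is a polynomial on the unramified component and constant on the others. Absorbing this factor into $h_p$ gives the formula of \cite{DiS}; the factor $\zeta_p(1)^{-1}$ printed there in front of $H_p$ does not occur with our normalisations. Frequencies divisible by $p$ are also covered, since $\lambda_\pi(p^r)$ is a bounded holomorphic function of $\pi_p$ and can be absorbed in the same way. Multiplying $h_\infty$ by the parity of $\pi_\infty$ gives the opposite sign formula.
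\end{remark}

Formulas over $\Q$ with prescribed supercuspidal or principal series components go back to Hu \cite{Hu} and Hu--Petrow--Young \cite{HPY}, and formulas for all newforms of a given level appear in \cite{ILS,Nel,You}. In the formulas over number fields of Bruggeman--Miatello \cite{BM} and Maga \cite{Mag}, the finite places enter through a level. At real places the half-width $1/4+\varepsilon$ is known \cite{Yos,BM}. What is new in Theorem \ref{thm:main} is the same freedom at the finite places. For example, the Steinberg representations excluded in \cite{DiS} can be selected one at a time.

\begin{corollary}\label{cor:St}
Let $p$ be any prime, $\eta$ a character of $\Q_p^\times$ with $\eta^2=1$, and $h_\infty$ as in Theorem \ref{thm:main}. With $d=p^2/(2(p+1))$ we have
$$\sum_{\pi:\ \pi_p\simeq\eta\St}h_\infty(\pi_\infty)\frac{\lambda_\pi(m)\lambda_\pi(n)}{2L^S(1,\pi,\Ad)}=\delta_{m=n}\,d\,\delta(h_\infty)+\sum_{k\in\Z}G_k,$$
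where in \eqref{eq:Gk}
$$H_p(x)=\eta(x)\times\begin{cases}-|x|_p/2&v_p(x)\geq-1,\\ d\,S(p^{2r}x,1;p^r)&v_p(x)=-2r\leq-2,\\0&\text{otherwise.}\end{cases}$$
\end{corollary}

We now turn to optimality. If $h_p$ is constant on components, then $\|h_p\|_\sigma\asymp\int|h_p|\,d\Pl$ by \eqref{eq:plancherel}. So the decay in the conductor that \eqref{eq:norm} demands is exactly what the diagonal term needs. It remains to understand the regularity required along a component.

Write the quasi-characters of $\Q_p^\times$ as $\chi_z(x)=\chi(x)z^{v_p(x)}$ with $\chi(p)=1$. Let $\mathcal C$ be the space of continuous functions on the tempered dual of $\operatorname{PGL}_2(\Q_p)$ that are supported on finitely many components. For $h\in\mathcal C$ put
\begin{gather*}
\widehat h_\chi(j)=\oint_{|z|=1}h(I(\chi_z))z^j\frac{dz}{2\pi iz},\\
\|h\|_{\tau,\alpha}=\sum_{\pi\in\Pi^2}|h(\pi)|+\sum_\chi\sum_{j\in\Z}p^{\tau|j|}(1+|j|)^\alpha|\widehat h_\chi(j)|.
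\end{gather*}
We extend $h$ to non-tempered representations by the series $\sum_j\widehat h_\chi(j)z^{-j}$ wherever this converges absolutely.

\begin{theorem}[The exact class of test functions]\label{thm:exact}
Let $h_\infty$ be as in Theorem \ref{thm:main}, with $H_\infty\not\equiv0$, and put $\alpha_0=\frac8{3\pi}-1$. For $h_p\in\mathcal C$ the following are equivalent:
\begin{enumerate}[itemsep=0em]
\item the sum over $x$ in \eqref{eq:main} converges absolutely for all $m,n$;
\item $\|h_p\|_{1/4,\alpha_0}<\infty$.
\end{enumerate}
When they hold, \eqref{eq:main} is valid and both sides converge absolutely.
\end{theorem}

In particular, Theorem \ref{thm:main} is false for $\sigma=1/4$. The function on the unramified component with $\widehat h(j)=p^{-|j|/4}(1+|j|)^{-2/3}$ lies in $\cS_{1/4}(\Q_p)$ by Parseval's identity, and it violates condition (2).

If the geometric side is summed over $c$ first, the threshold becomes the Ramanujan exponent. Let $\theta$ be the supremum of $|\re\chi|$ over those cuspidal $\pi$ in \eqref{eq:main} with $\pi_p\simeq I(\chi)$ and $h_\infty(\pi_\infty)\neq0$, with $\theta=0$ if there are none. Then $\theta\leq7/64$ by \cite{KS}.

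\begin{theorem}[Beyond absolute convergence]\label{thm:ordered}
Let $h_\infty$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[itemsep=0em]
\item If $h_p\in\mathcal C$ and $\|h_p\|_{\theta,1}<\infty$, then $\sum_k|G_k|<\infty$, and \eqref{eq:main} holds with the sum over $x$ read as $\sum_kG_k$.
\item If $h_\infty\geq0$ on unitary representations and $0\leq\tau<\theta$, then there is $h_p\in\mathcal C$ with $\|h_p\|_{\tau,1}<\infty$ for which $\sum_kG_k$ diverges when $m=n=1$.
\end{enumerate}
\end{theorem}

If $h_\infty$ is supported on discrete series then $\theta=0$ by Deligne's theorem. The Petersson formula therefore holds in this sense for every $h_p\in\mathcal C$ of class $C^2$, with no holomorphy at all. We prove Theorems \ref{thm:exact} and \ref{thm:ordered} only in the stated setting, and do not claim them for general $F$ and $S$.

\subsection{Notation and conventions}\label{sec:notation}
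\subsubsection{Groups and characters}
Let $G=\operatorname{GL}_2$, with centre $Z$ and $\overline G=G/Z$. Let $K$ be the standard maximal compact subgroup of $G(E)$, and put
$$n(t)=\begin{pmatrix}1&t\\&1\end{pmatrix},\quad a(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\quad w=\begin{pmatrix}&-1\\1&\end{pmatrix},\quad w_x=a(x)w.$$
On the adeles $\A$ of $F$ we use $\psi=\psi_\Q\circ\operatorname{Tr}$, where $\psi_\Q$ has components $e(-x)$ at $\infty$ and $e(\{x\}_p)$ at $p$. Absolute values are the normalised ones. The conductor $C(\chi)$ is $q^{c(\chi)}$ if $E$ has residue field of size $q$. It is $1+|\im s|$ for $\chi=\operatorname{sgn}^l|\cdot|^s$ on $\R^\times$, and $(1+|l|+|\im s|)^2$ for $\chi=e^{il\arg}|\cdot|^s$ on $\mathbb C^\times$.

Implied constants may depend on $F,S,\omega,\fm,\fn$ and on fixed exponents such as $\sigma,\tau,\beta$.

\subsubsection{Measure normalisations}
The measure $dx$ on $E$ is self-dual for $\psi$, and $d^\times x=dx/|x|$ at every place. The measure $d\chi$ on $\X_0$ is dual to $d^\times x$ and is carried to $\X_\tau$ by translation. On $\overline G(E)$ we take $dg=|x|^{-1}dt_1\,d^\times x\,dt_2$ for $g=n(t_1)w_xn(t_2)$. At a finite place where $\psi$ is unramified, the image of $K$ has volume $\zeta_v(2)^{-1}$. The product of these measures is the Tamagawa measure.

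\subsection{Structure of the paper}
\begin{itemize}[itemsep=0em]
\item Section 2 states the standard results from representation theory that we use.
\item Section 3 studies the transform $h\mapsto H$, treating all local fields together.
\item Section 4 proves Theorem \ref{thm:main} and Corollary \ref{cor:St}.
\item Section 5 estimates sums of absolute values of Kloosterman sums.
\item Section 6 proves Theorems \ref{thm:exact} and \ref{thm:ordered}.
\end{itemize}

\section{Background theory}
\subsection{Gamma factors and Bessel functions}\label{sec:bessel}
Write $\gamma(\chi)=\gamma(0,\chi,\psi)$ for Tate's gamma factor. The following properties can be read off from its explicit formulas.
\begin{enumerate}[label=(G\arabic*),itemsep=0em]
\item In $\re\chi<3/2$ the only pole is a simple one at $\chi=|\cdot|$. Moving the contour in $\int\gamma(\chi)\Phi(\chi)\,d\chi$ to the right across it produces the extra term $\Phi(|\cdot|)$.
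\item We have $\gamma(\chi)\ll C(\chi)^{1/2-\re\chi}$ for $0\leq\re\chi\leq2$, away from poles.
\item For unitary $\chi\neq1$ we have $\overline{\gamma(\chi)}\,\gamma(\chi|\cdot|)=1$.
\end{enumerate}

Let $\pi$ be irreducible, unitary and generic. We give its Whittaker model $\mathcal W(\pi,\psi)$ the invariant inner product $\int W_1(a(y))\overline{W_2(a(y))}\,d^\times y$. Every $\phi\in C_c^\infty(E^\times)$ equals $W(a(\cdot))$ for a unique $W\in\mathcal W(\pi,\psi)$. The Bessel function $j_\pi$ is the continuous function that satisfies, for all such $\phi$,
\begin{equation}\label{eq:kernel}
\int_{E^\times}j_\pi(xy)\phi(y)\,d^\times y=W(w_x^{-1})=\int_{\X_0}\gamma(\tfrac12,\pi\otimes\xi,\psi)\,\widetilde\phi(\xi)\,\xi(x)\,d\xi ,
\end{equation}
where $\widetilde\phi(\xi)=\int\phi\xi\,d^\times y$. For its existence see \cite{Bar,CPS,Qi}. The second equality is the local functional equation of \cite{JL} followed by Mellin inversion.

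\subsection{Local harmonic analysis}\label{sec:local}
Let $\mathcal H$ be the space of smooth functions on $G(E)$ that transform under $Z$ by $\omega^{-1}$ and have compact support modulo $Z$. For $f\in\mathcal H$ define $W_{f,\pi}\in\mathcal W(\pi,\psi)$ by $\langle W,W_{f,\pi}\rangle=(\pi(f)^*W)(1)$. The Bessel distribution is
$$J_\pi(f)=W_{f,\pi}(1)=\sum_W(\pi(f)W)(1)\overline{W(1)},$$
where $W$ runs over an orthonormal basis adapted to the $K$-types. We use the following three theorems. Their versions with fixed central character follow from the usual ones by integration over $Z$.

\emph{Plancherel formula} (Harish-Chandra; see \cite[\S2.13]{BP}). We have $f(1)=\int\tr\pi(f)\,d\Pl(\pi)$, where
\begin{equation}\label{eq:plancherel}
\int h\,d\Pl=\sum_{\pi\in\Pi^2}d_\pi h(\pi)+\frac12\int_{\X_0}h(I(\chi))\,|\gamma(\omega\chi^2)|^2\,d\chi .
\end{equation}

\emph{Whittaker--Plancherel formula} \cite[\S2.14]{BP}. We have
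\begin{equation}\label{eq:WP}
W_f(g):=\int_Ef(g^{-1}n(t))\psi(t)\,dt=\int W_{f,\pi}(g)\,d\Pl(\pi).
\end{equation}
The last integrand is bounded by a fixed power of $\|g\|$ times a function decaying faster than any power of the analytic conductor of $\pi$.

\emph{Trace Paley--Wiener theorem} \cite{BDK,CD}. Let $\cP\subset\cS_\sigma(E)$ consist of the $h$ supported on finitely many components such that each function $s\mapsto h(I(\chi|\cdot|^s))$ is a Laurent polynomial in $q^s$, or for archimedean $E$ has the form $\int b(u)e^{su}du$ with $b\in C_c^\infty(\R)$. Then $\cP$ is exactly the space of functions $\pi\mapsto\tr\pi(f)$ with $f\in\mathcal H$ left and right $K$-finite.

\subsection{Local-global relations}\label{sec:global}
Let $\varphi$ be a factorisable cusp form in $\pi$ with Whittaker function $\prod W_v$, where $W_v$ is spherical with $W_v(1)=1$ for $v\notin S$. The Rankin--Selberg method gives (see \cite[Lemma 2.2.3]{MV})
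\begin{equation}\label{eq:RS}
\|\varphi\|^2=\frac{2L^S(1,\pi,\Ad)}{\zeta_F^S(2)}\prod_{v\in S}\langle W_v,W_v\rangle .
\end{equation}
If $m$ is an idele that is trivial at $S$ and generates $\fm$, then $\prod_{v\notin S}W_v(a(m_v))=\lambda_\pi(\fm)N\fm^{-1/2}$. Each $\pi_v$ lies in $\Pi^2$ or is some $I(\chi)$ with $|\re\chi|\leq7/64$ \cite{KS,BB}.

For unitary $\chi$, give the global $I(\chi)$ the square norm $\prod_v\int|\phi_v(wn(t))|^2dt$, with the factor at each $v\notin S$ divided by $\zeta_v(1)$. The spectral measure for Eisenstein series \cite{GJ} is then half the measure dual to $\prod_{v\in S}d^\times y_v\prod_{v\notin S}\zeta_v(1)d^\times y_v$ on $\A^\times/F^\times$. By Tate's volume formula it is $dt/(4\pi r_S)$. For $v\in S$ the Jacquet integral is an isometry onto the Whittaker model. For $v\notin S$ the normalised spherical section has square norm $\zeta_v(2)^{-1}$, and its Jacquet integral equals $L_v(1,\omega\chi^2)^{-1}$ at the identity.

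\section{The local transforms}
We do not look for $f\in\mathcal H$ with $J_\pi(f)=h(\pi)$, since in general there is none. Instead we average $J_\pi$ over the conjugates of $f$ by the diagonal torus, which produces $\tr\pi(f)$. Traces can be prescribed independently on each component. This averaging is familiar for spherical functions at a real place \cite[\S7]{KL}. To use it at every place we need bounds for $H$ in terms of $h$ alone.

\subsection{Bounds for the transform}
\begin{lemma}\label{lem:R}
For tempered $\pi$ and $1/2<\beta<1$, the integral
$$R_\pi(x)=\int_{\X_\beta}\gamma(\tfrac12,\pi\otimes\xi,\psi)\,\xi(x)\,d\xi$$
converges absolutely, is independent of $\beta$, and is $O_\beta(|x|^\beta)$ uniformly in $\pi$. If $\pi\in\Pi^2$ then $j_\pi=R_\pi$. If $\pi=I(\chi)$ with $\chi\neq\chi'$, then
\begin{equation}\label{eq:jR}
j_\pi(x)=|x|^{1/2}\Big(\gamma(\omega\chi^2|\cdot|)\chi(x)+\gamma(\omega\chi'^2|\cdot|)\chi'(x)\Big)+R_\pi(x).
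\end{equation}
\end{lemma}
\begin{proof}
Write $\gamma_\pi(\xi)=\gamma(\frac12,\pi\otimes\xi,\psi)$. Since $2\beta>1$, the function $C(\xi)^{-2\beta}$ is integrable on $\X_\beta$. We bound $\gamma_\pi$ by translates of this function.
\begin{itemize}[itemsep=0em]
\item If $\pi=I(\chi)$, then $\gamma_\pi(\xi)=\gamma(\xi\chi^{-1}|\cdot|^{1/2})\gamma(\xi\chi'^{-1}|\cdot|^{1/2})$. By (G2) this is $\ll C(\xi\chi^{-1})^{-2\beta}+C(\xi\chi'^{-1})^{-2\beta}$.
\item If $\pi=\eta\St$, then $\gamma_\pi(\xi)=\gamma(\eta\xi)\gamma(\eta\xi|\cdot|)\ll C(\eta\xi)^{-2\beta}$.
\item If $\pi$ is supercuspidal, write $\pi=\pi_0\otimes\eta$ with $\pi_0$ twist-minimal and $\eta$ unitary. By \cite[Prop.~3.4]{Tun}, $c(\pi\otimes\xi)=\max(c(\pi_0),2c(\eta\xi))$. Hence $\gamma_\pi(\xi)\ll q^{-\beta c(\pi\otimes\xi)}\leq C(\eta\xi)^{-2\beta}$.
\item If $\pi$ is a real discrete series of weight $\kappa\geq2$, then after a translation in $t$ we have $|\gamma_\pi|=(2\pi)^{2\beta}|\Gamma(\frac\kappa2-\beta-it)/\Gamma(\frac\kappa2+\beta+it)|\ll(\kappa+|t|)^{-2\beta}$.
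\end{itemize}
This proves the bound. Now move the contour in \eqref{eq:kernel} to $\X_\beta$, which the rapid decay of $\widetilde\phi$ permits. For $\pi\in\Pi^2$ there is no pole with $0\leq\re\xi<1$. For $\pi=I(\chi)$ the only poles are $\chi|\cdot|^{1/2}$ and $\chi'|\cdot|^{1/2}$, and (G1) gives their contributions. The shifted integral is $\int R_\pi(xy)\phi(y)\,d^\times y$ by Fubini's theorem. As $\phi$ is arbitrary, the remaining claims follow.
\end{proof}

For $0<\tau<\sigma$ we cover the set $|\re\chi|\leq\tau$ by \emph{boxes} $B_i$ with disjoint interiors, each containing a unitary character $\chi_i$. For non-archimedean $E$ these are its connected components. For archimedean $E$ they are sets $\{\chi_i|\cdot|^s:|\re s|\leq\tau,\ |\im s|\leq1\}$. The mean value property on discs of radius $\sigma-\tau$ gives
\begin{equation}\label{eq:boxes}
\sum_iC(\chi_i)\sup_{\chi\in B_i}|h(I(\chi))|\ll\|h\|_\sigma\qquad(h\in\cS_\sigma(E)).
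\end{equation}

\begin{proposition}\label{prop:H}
If $\sum d_\pi|h(\pi)|+\int_{\X_0}|h(I(\chi))|C(\chi)\,d\chi$ is finite, then the integrals \eqref{eq:transform} converge absolutely, $H$ is continuous, and
\begin{equation}\label{eq:H}
H(x)=|x|^{1/2}\int_{\X_0}h(I(\chi))\gamma(\omega\chi^2)\chi(x)\,d\chi+\int h(\pi)R_\pi(x)\,d\Pl(\pi).
\end{equation}
If $h\in\cS_\sigma(E)$ and $0<\tau<\sigma$, then $\delta(h)\ll\|h\|_\sigma$ and $H(x)\ll\|h\|_\sigma|x|^{1/2+\tau}$ for all $x\in E^\times$.
\end{proposition}
\begin{proof}
By (G3) we have $|\gamma(\omega\chi^2)|^2\gamma(\omega\chi^2|\cdot|)=\gamma(\omega\chi^2)$. With (G2) and Lemma \ref{lem:R}, this shows that $|j_\pi(x)|\,d\Pl(\pi)$ is $O(d_\pi)$ on $\Pi^2$ and $O(C(\chi))\,d\chi$ on the principal series, locally uniformly in $x$. Convergence and continuity follow. Insert \eqref{eq:jR} into \eqref{eq:transform}. The two polar terms contribute equally by the symmetry $\chi\leftrightarrow\chi'$, and we obtain \eqref{eq:H}.

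Let $h\in\cS_\sigma(E)$. By \eqref{eq:boxes}, $\int|h|\,d\Pl\ll\|h\|_\sigma$. This bounds $\delta(h)$, and with $\beta=1/2+\tau$ it bounds the second term of \eqref{eq:H}. On $0\leq\re\chi\leq\tau$ the factor $\gamma(\omega\chi^2)$ is holomorphic and $O(C(\chi))$. So by \eqref{eq:boxes} we may move the first integral to $\X_\tau$, where it is $O(\|h\|_\sigma|x|^\tau)$.
\end{proof}

\subsection{Orbital integrals}
The next statement is the usual Bessel inversion formula; compare \cite[Prop.~3.1.3]{DiS}. We include a proof valid at all places.

\begin{lemma}\label{lem:orbital}
Let $f\in\mathcal H$ and $h(\pi)=J_\pi(f)$. Then
$$\delta(h)=\int_Ef(n(t))\psi(t)\,dt,\qquad H(x)=\iint_{E^2}f(n(t_1)w_xn(t_2))\psi(t_1+t_2)\,dt_1dt_2 .$$
\end{lemma}
\begin{proof}
The first identity is \eqref{eq:WP} at $g=1$. For the second, take $\eta\in C_c^\infty(E^\times)$ and let $\check\eta(t)=\int\eta(y)\psi(-ty)\,dy$, a Schwartz function. The smooth vector $\int\check\eta(t)\pi(n(t))W_{f,\pi}\,dt$ takes the value $\eta(y)W_{f,\pi}(a(y))$ at $a(y)$. Hence \eqref{eq:kernel} gives
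$$\int\check\eta(t)W_{f,\pi}(w_x^{-1}n(t))\,dt=\int\eta(y)j_\pi(xy)W_{f,\pi}(a(y))\,d^\times y .$$
Integrate against $\Pl$. By the bound stated after \eqref{eq:WP} and the bound for $|j_\pi|\,d\Pl$ above, all integrals converge absolutely. Since $\eta$ is arbitrary,
$$\int W_f(w_x^{-1}n(t))\psi(-ty)\,dt=|y|^{-1}\int j_\pi(xy)W_{f,\pi}(a(y))\,d\Pl(\pi)$$
as distributions in $y\in E^\times$. The function $f(n(t_1)w_xn(t_2))$ has compact support in $(t_1,t_2)$, so the left side is continuous in $y$. So is the right side, by dominated convergence. Put $y=1$.
\end{proof}

\subsection{Averaging over the torus}
\begin{proposition}\label{prop:torus}
Let $f\in\mathcal H$ be left and right $K$-finite, put $f^y(g)=f(a(y)^{-1}ga(y))$, and let $\sigma<1/2$. There are functions $h^y\in\cS_\sigma(E)$ with $\int_{E^\times}\|h^y\|_\sigma\,d^\times y<\infty$ such that, for every unitary $\pi\in\Pi(\sigma)$,
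$$h^y(\pi)=J_\pi(f^y),\qquad\int_{E^\times}h^y(\pi)\,d^\times y=\tr\pi(f).$$
If $\pi(f)$ is a positive operator then $h^y(\pi)\geq0$.
\end{proposition}
\begin{proof}
Since $\pi(f^y)=\pi(a(y))\pi(f)\pi(a(y))^{-1}$, for unitary $\pi$ we have the finite sum
\begin{equation}\label{eq:hy}
J_\pi(f^y)=\sum_W(\pi(f)W)(a(y))\overline{W(a(y))}.
\end{equation}
It is integrable in $y$ by Cauchy--Schwarz, with integral $\tr\pi(f)$, and it is non-negative if $\pi(f)\geq0$. The operator $\pi(f)$ vanishes outside finitely many components. It remains to continue \eqref{eq:hy} holomorphically along one family $I(\chi)$, with $\chi=\chi_0|\cdot|^s$ and $\chi_0$ unitary, and to bound it there.

Realise this family on a fixed space of functions on $K$. For a $K$-finite vector $\phi$ put $\Phi(t)=\phi(wn(t))$. For $\re s>0$ its Jacquet integral satisfies
$$W_\phi(a(y))=\chi^{-1}(y)|y|^{1/2}\int_E\Phi(t)\psi(-yt)\,dt .$$
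We have $\Phi(t)\ll(1+|t|)^{-1-2\re s}$. If $E$ is archimedean, each derivative of $\Phi$ costs a factor $1+|s|$ and, for large $t$, saves the Euclidean length of $t$. Otherwise $\Phi$ is constant on a disc about $t$ of radius $\gg1+|t|$. Insert a smooth dyadic partition of unity. By integration by parts, or by orthogonality, the piece with $1+|t|\asymp T$ contributes
$$\ll(1+|s|)^AT^{-2\re s}(1+T|y|)^{-2}$$
to the integral, for an absolute constant $A$. The sum over $T$ gives the analytic continuation to $|\re s|<1/2$. For $|\re s|\leq\sigma<\sigma'<1/2$ it also gives
\begin{equation}\label{eq:Wbound}
W_\phi(a(y))\ll(1+|s|)^A\min(|y|^{1/2-\sigma'},|y|^{-1}).
\end{equation}

The same bound holds for the Jacquet integral $W^-_{\phi^\vee}$, taken with respect to $\overline\psi$, of a $K$-finite vector $\phi^\vee$ in the contragredient $\pi(\omega^{-1}\chi^{-1},\chi)$. The invariant pairing $(\phi,\phi^\vee)=\int\phi(wn(t))\phi^\vee(wn(t))\,dt$ does not depend on $s$. It equals $\int W_\phi(a(y))W^-_{\phi^\vee}(a(y))\,d^\times y$, by Parseval's identity for $\re s=0$ and by continuation for $|\re s|<1/2$. For dual bases $\phi_i,\phi_i^\vee$ adapted to the $K$-types, define the finite sum
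$$h^y(I(\chi))=\sum_{i,j}(I(\chi)(f)\phi_i,\phi_j^\vee)\,W_{\phi_j}(a(y))\,W^-_{\phi_i^\vee}(a(y)).$$
This does not depend on the choice of dual bases of the two Whittaker models. So it depends only on the class of $I(\chi)$, and it equals \eqref{eq:hy} when $I(\chi)$ is unitary. The matrix entries of $I(\chi)(f)$ are entire in $s$, and for archimedean $E$ they decay rapidly in vertical strips. By \eqref{eq:Wbound}, this component contributes $O(\min(|y|^{1-2\sigma'},|y|^{-2}))$ to $\|h^y\|_\sigma$, which is integrable.
\end{proof}

\subsection{Approximation of test functions}
\begin{lemma}\label{lem:approx}
Let $h\in\cS_\sigma(E)$ and $0<\tau<\sigma$.
\begin{enumerate}[itemsep=0em]
\item The function $h$ is a limit of elements of $\cP$ in the norm $\|\cdot\|_\tau$.
\item There are $g_i\in\cP$, non-negative on unitary representations, such that $\sum\|g_i\|_\sigma\ll\|h\|_\sigma$ and $|h(\pi)|\leq\sum g_i(\pi)$ for all unitary $\pi\in\Pi(\tau)$.
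\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $h$ is supported on one principal series component. If $E$ is non-archimedean, truncate the Laurent series. If $E$ is archimedean, first multiply by $e^{\varepsilon s^2}$, which for small $\varepsilon$ changes $h$ little in norm. By Fourier inversion and a contour shift, the result is $\int b(u)e^{su}du$, where $b$ and all its derivatives are $O(e^{-\tau'|u|})$ for some $\tau'>\tau$. Now truncate $b$ smoothly. In both cases, finish by symmetrising under $\chi\mapsto\chi'$, which is a bounded operation.

(2) On $\Pi^2$ use multiples of indicator functions of points. By \eqref{eq:boxes}, it then suffices to find for each box a function $g\in\cP$ with $\|g\|_\sigma\ll C(\chi_i)$ that is non-negative at all unitary points and $\gg1$ at the unitary points of $I(B_i)$. If $E$ is non-archimedean, take the indicator function of the component.

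If $E$ is archimedean we use a positivity device known from the work of Odlyzko and Poitou on discriminants. Let $b=b_0*b_0$ with $b_0\in C_c^\infty(\R)$ real, even and non-zero, and put
$$\Psi(s)=\int\frac{b(u)}{\cosh(u/2)}e^{su}\,du .$$
Then $\re\Psi(\pm\frac12+it)=\int b(u)\cos(tu)\,du\geq0$. By the minimum principle, $\re\Psi>0$ on $|\re s|<1/2$. Let $\Psi_i(\chi)=\Psi(s)$ if $\chi=\chi_i|\cdot|^s$, and $\Psi_i(\chi)=0$ for all other $\chi$. Put $g(I(\chi))=\Psi_i(\chi)+\Psi_i(\chi')$. If $I(\chi)$ is tempered, both terms are real and non-negative. If it is a complementary series, then $\chi'=\overline\chi^{-1}$ and $g(I(\chi))=2\re\Psi_i(\chi)$. So $g$ has the required properties.
\end{proof}

\section{The spectral-geometric formula}
\subsection{Convergence of the geometric side}
\begin{lemma}\label{lem:geom}
Let $3/4<\beta_1<\beta_2$. Suppose that $|\Phi_v(x)|\leq A_v\min(|x|_v^{\beta_1},|x|_v^{\beta_2})$ for $v\in S$. Then
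$$\sum_{x\in F^\times}|\Kl(\fm,\fn;x)|\prod_{v\in S}|\Phi_v(x)|\ll\prod_{v\in S}A_v .$$
\end{lemma}
\begin{proof}
Write $\beta_1=\beta-\kappa$ and $\beta_2=\beta+\kappa$. If $x\cO_S=\fm\fn\fc^{-2}$, then $\prod_{v\in S}|x|_v=N(\fm\fn\fc^{-2})$, and Weil's bound gives $\Kl(\fm,\fn;x)\ll N\fc^{1/2+\varepsilon}$. So the sum is
$$\ll\prod_vA_v\sum_\fc N\fc^{1/2+\varepsilon-2\beta}\sum_{x\cO_S=\fm\fn\fc^{-2}}\exp\Big(-\kappa\sum_{v\in S}\big|\log|x|_v\big|\Big).$$
The inner sum is empty or runs over a coset of $\cO_S^\times$. The logarithmic map $\cO_S^\times\to\R^S$ has finite kernel and discrete image, so the inner sum is bounded uniformly in $\fc$. The outer sum converges because $\beta>3/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Write $\mathcal A(h)$ and $\mathcal G(h)$ for the two sides of \eqref{eq:main}. By Proposition \ref{prop:H} and Lemma \ref{lem:geom}, $\mathcal G(h)$ converges absolutely and
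\begin{equation}\label{eq:Gbound}
\mathcal G(h)\ll\prod_{v\in S}\|h_v\|_\sigma\qquad\text{for every }\sigma\in(1/4,1/2).
\end{equation}
When $\fm=\fn$, the functional $\mathcal A$ is integration against a positive measure. Since $|\lambda(\fm)\lambda(\fn)|\leq|\lambda(\fm)|^2+|\lambda(\fn)|^2$, absolute convergence of $\mathcal A$ need only be checked in that case.

\subsubsection{Bessel distributions}
Suppose first that $h_v(\pi)=J_\pi(f_v)$ with $f_v\in\mathcal H$. For $v\notin S$ let $f_v$ be supported on $ZK$ and equal to $1$ on $K$. Put $f=\prod f_v$, and let $m,n$ be ideles that are trivial at $S$ and generate $\fm,\fn$. Consider
$$\sqrt{N(\fm\fn)}\iint_{(\A/F)^2}\ \sum_{g\in\overline G(F)}f\big(a(m)^{-1}n(-t_1)\,g\,n(t_2)a(n)\big)\psi(t_2-t_1)\,dt_1dt_2 .$$
The spectral expansion of the kernel converges absolutely and uniformly on compact sets \cite[\S4]{Art}, so it may be integrated term by term. The residual spectrum contributes nothing. The function $\prod_{v\notin S}f_v$ acts as $\zeta^S_F(2)^{-1}$ times the projection onto spherical vectors. By Section \ref{sec:global}, the result is $\mathcal A(h)$.

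On the other hand, unfold using the Bruhat decomposition. In the small cell only the unipotent elements contribute. The large cell gives one orbital integral for each $w_x$ with $x\in F^\times$. By Lemma \ref{lem:orbital}, the factors at $v\in S$ are $\delta(h_v)$ and $H_v(x)$.

Let $v\notin S$. The factor from the small cell is $1$ if $|m_v|=|n_v|$, and $0$ otherwise. With $x'=x/(m_vn_v)$, the factor from the large cell is
$$|m_vn_v|^{1/2}\omega^{-1}(n_v)\iint f_v\begin{pmatrix}t_1&t_1t_2-x'\\1&t_2\end{pmatrix}\psi_v(m_vt_1+n_vt_2)\,dt_1dt_2 .$$
The matrix lies in $ZK$ exactly when $c_v^2x'$ is a unit for some $c_v\in\cO_v$, and $(t_1,t_2)=(a/c_v,d/c_v)$ with $a,d\in\cO_v$ and $ad\equiv c_v^2x'\bmod c_v$. There $f_v$ takes the value $\omega(c_v)$. The product over $v\notin S$ is therefore \eqref{eq:Kl}, and $\mathcal A(h)=\mathcal G(h)$.

\subsubsection{Traces}
Next let $h_v\in\cP$, so that $h_v(\pi)=\tr\pi(f_v)$ with $f_v$ left and right $K$-finite. Each $f_v$ is a finite sum of convolutions. At finite places this is clear, and at infinite places it is the theorem of Dixmier and Malliavin \cite{DM}. Projecting onto the $K$-types of $f_v$ and polarising, we write $f_v$ as a linear combination of $K$-finite functions of the form $\phi*\phi^*$. So we may assume that $\pi(f_v)\geq0$ for all unitary $\pi$.

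Apply the previous step to the functions $f_v^{y_v}$ and integrate over $y\in\prod_{v\in S}F_v^\times$. By Proposition \ref{prop:torus} and the absolute bounds behind \eqref{eq:Gbound}, Fubini's theorem applies on the geometric side and gives $\mathcal G(h)$. For $\fm=\fn$ the spectral integrand is non-negative, so Tonelli's theorem shows that $\mathcal A(h)$ is finite and equals $\mathcal G(h)$. This in turn justifies Fubini's theorem for all $\fm,\fn$.

\subsubsection{General test functions}
Let $h_v\in\cS_\sigma(F_v)$. Take the majorants $g_{v,i}$ of Lemma \ref{lem:approx}(2) with $\tau=1/4$, and recall that all local components in \eqref{eq:main} are unitary points of $\Pi(1/4)$. For $\fm=\fn$, the previous step and \eqref{eq:Gbound} give
$$\mathcal A(|h|)\leq\sum_{(i_v)}\mathcal A\Big(\prod_vg_{v,i_v}\Big)=\sum_{(i_v)}\mathcal G\Big(\prod_vg_{v,i_v}\Big)\ll\prod_v\|h_v\|_\sigma .$$
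So $\mathcal A(h)$ converges absolutely for all $\fm,\fn$ and satisfies the bound \eqref{eq:Gbound} as well. Fix $\tau\in(1/4,\sigma)$. The multilinear forms $\mathcal A$ and $\mathcal G$ are continuous for the norms $\|\cdot\|_\tau$, and they agree when every $h_v$ lies in $\cP$. Lemma \ref{lem:approx}(1) completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:St}}
Take $h_p$ to be the indicator function of $\eta\St$, so that the continuous term vanishes. The formal degree is $(p-1)/2$ when $K$ has volume $1$, hence $d$ for our measure. By \eqref{eq:kernel}, $H_p=d\,\eta\,j_{\St}$. Lemma \ref{lem:R} gives, for $v_p(x)=k$,
$$j_{\St}(x)=\zeta_p(1)\sum_\chi\chi(x)\oint_{|z|=1}\gamma(\chi_z)\gamma(\chi_{z/p})z^k\frac{dz}{2\pi iz}.$$
For $\chi=1$ the product of gamma factors is $-z(1-z/p)/(1-(pz)^{-1})$. This term contributes $-(p+1)p^{-k-2}$ if $k\geq-1$, contributes $1/(p-1)$ if $k=-2$, and vanishes otherwise.

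For $\chi$ of conductor $p^r>1$ the product is $p^{-r}z^{2r}\mathfrak g(\overline\chi)^2$, where $\mathfrak g$ is the Gauss sum modulo $p^r$. This term contributes only for $k=-2r$. Finally, for a unit $u$,
$$S(u,1;p^r)=\zeta_p(1)p^{-r}\sum_{\chi\bmod p^r}\mathfrak g(\overline\chi)^2\chi(u),$$
where the imprimitive characters contribute $1/(p-1)$ if $r=1$ and $0$ if $r\geq2$. Comparing these expressions gives the formula for $H_p$. \qed

\section{Sums of absolute values of Kloosterman sums}
\subsection{Statement and preliminaries}
Sharpening the work of Fouvry and Michel \cite{FM}, Xi \cite{Xi} proved that $\sum_{c\leq X}|S(1,1;c)|c^{-1/2}\asymp X(\log X)^{\alpha_0}$, together with a version for frequencies up to $X/2$. We need frequencies of size $X^2$ and beyond, and a lower bound for $c$ in an interval and a residue class. We therefore prove the following variant. Its lower bound follows the strategy of \cite{Mic,FM,Xi}, with moduli made of a small factor and a few large primes. Its upper bound adapts the method of Erd\H{o}s and Shiu \cite{Shi}.

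\begin{proposition}\label{prop:moduli}
Fix $m,n\geq1$, a power $P>1$ of $p$, and $\lambda>1$. Uniformly for $u=\pm p^k$ with $k\geq0$, and for all large $X$,
$$\sum_{c\leq X,\ p\nmid c}\frac{|S(um,n;c)|}{\sqrt c}\ll X(\log X)^{\alpha_0}\ll\sum_{\substack{X<c\leq\lambda X\\ c\equiv1\bmod P}}\frac{|S(um,n;c)|}{\sqrt c}.$$
\end{proposition}

In this section all moduli of Kloosterman sums are prime to $p$, and $\ell$ denotes a prime. Put $\cK(b;c)=c^{-1/2}S(\overline bum,\overline bn;c)$ for $(b,c)=1$. Weil's bound gives $\cK(b;c)\ll\tau_2(c)$, where $\tau_2$ is the divisor function. For coprime moduli we have $\cK(b;cc')=\cK(bc';c)\cK(bc;c')$. Hence
$$g(d)=\frac1{\varphi(d)}\sideset{}{^*}\sum_{b\bmod d}|\cK(b;d)|$$
is multiplicative. We use two consequences of Katz's work \cite{Kat} on the vertical Sato--Tate law; see \cite[\S2]{Mic} and \cite[\S2]{FM}. For $\ell\nmid pmn$, uniformly in $u$ and in $t\in\Z$,
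\begin{gather}
\sideset{}{^*}\sum_{b\bmod\ell}U_j\big(\tfrac12\cK(b;\ell)\big)e(tb/\ell)\ll_j\sqrt\ell\qquad(j\geq1),\label{eq:katz}\\
g(\ell)=\frac8{3\pi}+O(\ell^{-1/4}).\label{eq:g}
\end{gather}
Here $U_j$ is the Chebyshev polynomial of the second kind.

We also use Shiu's theorem \cite{Shi}. If $\Phi\geq0$ is multiplicative, with $\Phi(\ell^i)\leq6^i$ and $\Phi(c)\ll_\varepsilon c^\varepsilon$, then for $(b,d)=1$ and $d\leq\sqrt x$,
\begin{equation}\label{eq:shiu}
\sum_{c\leq x,\ c\equiv b\bmod d}\Phi(c)\ll\frac x{\varphi(d)\log x}\exp\Big(\sum_{\ell\leq x}\frac{\Phi(\ell)}\ell\Big).
\end{equation}

\subsection{The upper bound}
Let $J=\lceil(\log\log X)^2\rceil$. For $1\leq j\leq J$ put $y_j=X^{1/j}$ and $\nu_j=1/\log y_j$. Let $[c]_j$ be the largest divisor of $c$ with no prime factor above $y_j$. If $[c]_j>X^{1/4}$, then $1\leq e^{-j/4}[c]_j^{\nu_j}$. Also $2\ell^{\nu_j}<6$ for $\ell\leq y_j$.

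The moduli $c\leq X^{1/4}$ are negligible. So are those with $[c]_J>X^{1/4}$, which contribute
$$\ll e^{-J/4}X\sum_{c\leq X}\frac{\tau_2(c)[c]_J^{\nu_J}}c\ll e^{-J/4}X(\log X)^6\ll\frac X{\log X}.$$

For each remaining $c$ there is $j<J$ with $[c]_{j+1}\leq X^{1/4}<[c]_j$. Write $c=dc'$ with $d=[c]_{j+1}$. Then
$$|\cK(1;c)|\ll e^{-j/4}d^{\nu_j}|\cK(c';d)|\,\Phi(c').$$
Here $\Phi$ is the multiplicative function equal to $\tau_2(\ell^i)[\ell^i]_j^{\nu_j}$ at prime powers $\ell^i\leq X$ with $\ell>y_{j+1}$, and to $0$ at all other prime powers. Since $\nu_J\to0$, it satisfies Shiu's hypotheses uniformly in $j$ and $X$. Split $c'\leq X/d$ into classes modulo $d$ and apply \eqref{eq:shiu}. The moduli with a given $j$ contribute
$$\ll e^{-j/4}j^6\frac X{\log X}\sum_{\ell\mid d\,\Rightarrow\,\ell\leq y_j}\frac{g(d)}{d^{1-\nu_j}}\ll e^{-j/4}j^6X(\log X)^{\alpha_0}.$$
In the last step we took the Euler product and used \eqref{eq:g} together with $\ell^{\nu_j}=1+O(\nu_j\log\ell)$. Summing over $j$ gives the upper bound.

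\subsection{The lower bound}
We keep only the moduli $c=drs\in(X,\lambda X]$ with $c\equiv1\bmod P$, where $d\leq X^{0.01}$ is squarefree and prime to $pmn$, and $r,s$ are primes with $X^{0.4}<s\leq X^{0.45}$. Then $X^{0.54}<r\leq\lambda X^{0.6}$, so $c$ determines the triple $(d,r,s)$. We have
$$\cK(1;c)=\cK(rs;d)\,\cK(dr;s)\,\cK(ds;r).$$
Let $T$ be the sum of the weights $|\cK(rs;d)|$ over these triples. By \eqref{eq:g}, we have $g(d)\ll1$ and
$$T_0:=\frac X{\log X}\sum_d\frac{g(d)}d\gg X(\log X)^{\alpha_0}.$$

Fix $s$, restrict $d$ to a dyadic range $d\asymp D$, and split $r$ into classes modulo $dP$. The weights of the classes sum to $\varphi(d)g(d)\ll D$. By the Bombieri--Vinogradov theorem, replacing each count of primes $r$ by its expected value costs $O(D\cdot X(Ds)^{-1}(\log X)^{-10})$ in total. Since $\sum_s1/s\asymp1$, we get $T\gg T_0$.

It remains to show that the other two factors are rarely small. Given $\varepsilon>0$, choose a polynomial $Q$ with $Q\geq0$ on $[-2,2]$ and $Q\geq1$ on $[-\varepsilon,\varepsilon]$, whose Sato--Tate mean $Q_0$ is at most $\varepsilon$. We claim that for $X$ large in terms of $Q$,
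\begin{equation}\label{eq:bad}
\sum_{d,r,s}|\cK(rs;d)|\,Q(\cK(dr;s))\ll\varepsilon T_0,\qquad\sum_{d,r,s}|\cK(rs;d)|\,Q(\cK(ds;r))\ll\varepsilon T_0,
\end{equation}
with constants independent of $\varepsilon$. By positivity we may drop the congruence modulo $P$.

For the first sum, fix $d,s$ and split $r$ into classes modulo $ds$. As $X/(ds)^2\geq X^{0.08}$, the Brun--Titchmarsh inequality allows $O(X/(ds\,\varphi(ds)\log X))$ primes in each class. By the Chinese remainder theorem and \eqref{eq:katz}, the sum of the summand over all classes is $\varphi(d)g(d)(Q_0\varphi(s)+O_Q(\sqrt s))$. This gives the first bound.

For the second sum, fix $d$, $r$ and the class $b$ of $s$ modulo $d$. Put $Y=\lambda X/(dr)$. We may assume $X^{0.4}\leq Y<r$. For $d'\leq X^{0.01}$ prime to $d$, completion of sums and \eqref{eq:katz} give
$$\sum_{\substack{1\leq t\leq Y,\ d'\mid t\\ t\equiv b\bmod d}}Q(\cK(dt;r))=\frac{Q_0Y}{dd'}+O_Q(\sqrt r\log r).$$
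Selberg's sieve of level $X^{0.01}$ therefore bounds the sum over primes $t=s>X^{0.4}$ by
$$O\Big(\frac{\varepsilon Y}{\varphi(d)\log X}\Big)+O_Q(X^{0.32}).$$
The first term dominates because $Y/d\geq X^{0.39}$. Summing over $b,r,d$ with the weights $|\cK(rb;d)|$, and using $\sum_r1/r\ll1$, gives the second bound.

Now fix $\varepsilon$ small enough. By \eqref{eq:bad}, the triples with $|\cK(dr;s)|>\varepsilon$ and $|\cK(ds;r)|>\varepsilon$ have total weight at least $T/2$. Hence $\sum|\cK(1;c)|\geq\varepsilon^2T/2$, which proves Proposition \ref{prop:moduli}. \qed

\section{Optimal test functions}
\subsection{The transform near zero}
Let $F=\Q$, $\omega=1$ and $S=\{\infty,p\}$. Fix $h_\infty$ and a finite set $\Omega$ of components, and let $h=h_p\in\mathcal C$ be supported on $\Omega$. Implied constants may now depend on $h_\infty$ and $\Omega$, and $\sup|h|$ is taken over the tempered dual. With $k=v_p(x)$, put
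$$b_\chi(k)=\zeta_p(1)\oint_{|z|=1}h(I(\chi_z))\gamma(\chi_z^2)z^k\frac{dz}{2\pi iz},\qquad M(x)=1_{k\geq1}\,p^{-k/2}\sum_\chi b_\chi(k)\chi(x).$$
The sum over $\chi$ is finite. By \eqref{eq:H} and Lemma \ref{lem:R}, we have $H_p(x)-M(x)\ll\sup|h|\cdot|x|_p^\beta$ for every $\beta\in(1/2,1)$. So Lemma \ref{lem:geom} gives
\begin{equation}\label{eq:error}
\sum_{x\in\Q^\times}\big|\Kl(m,n;x)H_\infty(x)(H_p(x)-M(x))\big|\ll\sup|h| .
\end{equation}

\begin{lemma}\label{lem:ab}
Let $0\leq\tau<1/2$ and $|\alpha|\leq1$, and put $B=\sum_\chi\sum_{k\geq1}p^{\tau k}k^\alpha|b_\chi(k)|$. Then $B\ll\|h\|_{\tau,\alpha}$. Conversely, if $\tau>0$ and $B<\infty$, then $\|h\|_{\tau,\alpha}<\infty$.
\end{lemma}
\begin{proof}
If $\chi^2\neq1$, then $\gamma(\chi_z^2)$ is a non-zero monomial in $z$, so $b_\chi$ is a non-zero multiple of a shift of $\widehat h_\chi$. If $\chi^2=1$, then $\gamma(\chi_z^2)=(1-z^2)/(1-p^{-1}z^{-2})$. Since $\widehat h_\chi(k)\to0$, this gives
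\begin{align*}
b_\chi(k)&=\zeta_p(1)\sum_{i\geq0}p^{-i}\big(\widehat h_\chi(k-2i)-\widehat h_\chi(k-2i+2)\big),\\
\zeta_p(1)\widehat h_\chi(k)&=\sum_{i\geq0}\big(b_\chi(k+2i)-p^{-1}b_\chi(k+2i-2)\big).
\end{align*}
The weight $\varrho(k)=p^{\tau k}(1+|k|)^\alpha$ on $\Z$ satisfies $\varrho(k+j)\leq p^{\tau j}(1+|j|)\varrho(k)$. So in both cases $\sum_\Z\varrho|b_\chi|\ll\sum_\Z\varrho|\widehat h_\chi|$, and the reverse bound holds if $\tau>0$. For $\tau>0$ the terms with $k\leq0$ are always summable, because $b_\chi$ is bounded. The symmetry $\widehat h_\chi(-k)=\widehat h_{\chi^{-1}}(k)$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
Assume (2). By Proposition \ref{prop:H}, $H_\infty(x)\ll|x|^{3/4}\min(|x|,|x|^{-1})^\kappa$ for some $\kappa>0$. For $k\geq1$, split $c$ into ranges $c\asymp2^ip^{k/2}$ with $i\in\Z$. Proposition \ref{prop:moduli} gives
$$\sum_{p\nmid c}\Big|S(\pm p^km,n;c)H_\infty\Big(\pm\frac{p^kmn}{c^2}\Big)\Big|\ll p^{3k/4}\sum_i2^{-2\kappa|i|}\big(\log(2+2^ip^{k/2})\big)^{\alpha_0}\ll p^{3k/4}k^{\alpha_0}.$$
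By \eqref{eq:error} and Lemma \ref{lem:ab}, the geometric side converges absolutely and is $O(\|h\|_{1/4,\alpha_0})$. This proves (1).

Since $7/64<1/4$, we have $h(\pi_p)\ll\|h\|_{1/4,\alpha_0}$ for all $\pi$ in \eqref{eq:main}. Theorem \ref{thm:main}, applied to the indicator function of $\Omega$, then shows that the spectral side also converges absolutely and is $O(\|h\|_{1/4,\alpha_0})$. The formula holds for the symmetric partial sums of the Fourier series of $h$, which lie in $\cP$ and tend to $h$ in this norm. Hence it holds for $h$.

Conversely, assume (1). Choose a sign $\epsilon$ and $0<x_1<x_2$ such that $|H_\infty(\epsilon x)|\gg1$ on $[x_1,x_2]$. Let $P>1$ be a power of $p$ that is a common modulus for the characters in $M$. Take $n=1$, and keep only the terms $x=\epsilon p^km/c^2$ with $|x|\in[x_1,x_2]$ and $c\equiv1\bmod P$. For these terms $\chi(x)=\chi(\epsilon m)$. By \eqref{eq:error} and the lower bound in Proposition \ref{prop:moduli},
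$$\sum_{k\geq1}p^{k/4}k^{\alpha_0}\Big|\sum_\chi b_\chi(k)\chi(\epsilon m)\Big|<\infty .$$
Let $m$ run over representatives of $(\Z/P\Z)^\times$. By orthogonality, $\sum_{k\geq1}p^{k/4}k^{\alpha_0}|b_\chi(k)|$ is finite for each $\chi$. Lemma \ref{lem:ab} now gives (2). \qed

\subsection{Proof of Theorem \ref{thm:ordered}}
We first bound the contribution of a single valuation $k$. As in \cite{CPS} and \cite[\S5]{DiS}, we do this with a function supported on the large Bruhat cell.

\begin{lemma}\label{lem:shell}
Fix $\chi$ with $\chi(p)=1$. For $k\geq1$,
$$\sum_{v_p(x)=k}\Kl(m,n;x)H_\infty(x)\chi(x)\ll kp^{k(1/2+\theta)}.$$
\end{lemma}
\begin{proof}
Let $\Phi(x)=\chi(x)1_{v_p(x)=k}$ and $\eta=1_{\Z_p^\times}$. Define $f\in\mathcal H$, supported on the large cell, by
$$f(n(t_1)w_xn(t_2))=\check\eta(t_1)\Phi(x)\check\eta(t_2).$$
By Proposition \ref{prop:torus} with $y=1$, the function $J_\pi(f)$ extends to an element of $\cS_\sigma(\Q_p)$. By Lemma \ref{lem:orbital}, its diagonal term is $0$ and its transform is $\Phi$. So the sum in the lemma equals the spectral side of \eqref{eq:main} for $h_p(\pi)=J_\pi(f)$.

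Since $w_x=w_x^{-1}$ in $\overline G$, formula \eqref{eq:kernel} gives $(\pi(f)W)(1)=\int V(y)W(a(y))\,d^\times y$, where
$$V(y)=p^k\eta(y)\int\Phi(x)j_\pi(xy)\,d^\times x .$$
As $V\in C_c^\infty(\Q_p^\times)$, summing over an orthonormal basis gives $J_\pi(f)=V(1)$. By \eqref{eq:kernel} again,
$$J_\pi(f)=p^k\oint_{|z|=1}\gamma\big(\tfrac12,\pi\otimes(\chi^{-1})_z,\psi\big)z^k\frac{dz}{2\pi iz}.$$

Let $\pi$ be the component at $p$ of a representation that occurs on the spectral side with $h_\infty\neq0$. The gamma factor is then a polynomial in $z$ with at most three terms and bounded coefficients, multiplied by at most two factors $(1-a/z)^{-1}$ with $|a|\leq p^{\theta-1/2}$. Hence $J_\pi(f)\ll kp^{k(1/2+\theta)}$. Moreover $J_\pi(f)=0$ if there is no such factor, that is, if $L(s,\pi\otimes\chi)=1$. This confines $\pi$ to a finite set of components independent of $k$. The spectral side for the indicator function of that set converges absolutely, and the lemma follows.
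\end{proof}

By \eqref{eq:error} and Lemmas \ref{lem:ab} and \ref{lem:shell},
$$\sum_k|G_k|\ll\sup|h|+\sum_\chi\sum_{k\geq1}kp^{\theta k}|b_\chi(k)|\ll\|h\|_{\theta,1}.$$
The diagonal term is also $O(\|h\|_{\theta,1})$, and so is the spectral side, by the definition of $\theta$. Part (1) follows on approximating $h$ by the partial sums of its Fourier series.

For part (2), choose a cuspidal $\pi$ with $h_\infty(\pi_\infty)>0$ and $\pi_p\simeq I(\chi_z)$, where $\chi^2=1$, $z=\pm p^{-t}$ and $t>\tau$. Consider the Banach space of $h\in\mathcal C$ supported on this component with $\|h\|_{\tau,1}<\infty$. Take $m=n=1$ and suppose that $\sum_kG_k$ converges for every such $h$. Its partial sums are bounded linear functionals, so its limit is one too, by the Banach--Steinhaus theorem.

Apply Theorem \ref{thm:main} to $h(I(\chi_z))=(z+z^{-1})^{2N}$. This function is non-negative on unitary representations, so we may drop every spectral term except that of $\pi$. We obtain
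$$(p^t+p^{-t})^{2N}\ll_\pi\|h\|_{\tau,1}\ll N(p^\tau+p^{-\tau})^{2N}$$
for all $N\geq1$, which contradicts $t>\tau$. \qed

\begin{thebibliography}{HPY24}
\bibitem[Art78]{Art} J. Arthur, \emph{A trace formula for reductive groups I}, Duke Math. J. 45 (1978).
\bibitem[Bar97]{Bar} E. M. Baruch, \emph{On Bessel distributions of GL(2) over a $p$-adic field}, J. Number Theory 67 (1997).
\bibitem[BDK86]{BDK} J. Bernstein, P. Deligne and D. Kazhdan, \emph{Trace Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. 47 (1986).
\bibitem[Beu21]{BP} R. Beuzart-Plessis, \emph{Plancherel formula for $\mathrm{GL}_n(F)\backslash\mathrm{GL}_n(E)$ and applications to the Ichino--Ikeda and formal degree conjectures for unitary groups}, Invent. Math. 225 (2021).
\bibitem[BB11]{BB} V. Blomer and F. Brumley, \emph{On the Ramanujan conjecture over number fields}, Ann. of Math. 174 (2011).
\bibitem[BM09]{BM} R. W. Bruggeman and R. J. Miatello, \emph{Sum formula for $\mathrm{SL}_2$ over a totally real number field}, Mem. Amer. Math. Soc. 197 (2009).
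\bibitem[CD90]{CD} L. Clozel and P. Delorme, \emph{Le th\'eor\`eme de Paley--Wiener invariant pour les groupes de Lie r\'eductifs II}, Ann. Sci. \'Ecole Norm. Sup. 23 (1990).
\bibitem[CP90]{CPS} J. Cogdell and I. Piatetski-Shapiro, \emph{The arithmetic and spectral analysis of Poincar\'e series}, Academic Press, 1990.
\bibitem[DiS26]{DiS} M. Di Scipio, \emph{Non-archimedean generalisations of the Kuznetsov formulas}, arXiv:2611.34689.
\bibitem[DM78]{DM} J. Dixmier and P. Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. 102 (1978).
\bibitem[FM03]{FM} \'E. Fouvry and P. Michel, \emph{Sommes de modules de sommes d'exponentielles}, Pacific J. Math. 209 (2003).
\bibitem[GJ79]{GJ} S. Gelbart and H. Jacquet, \emph{Forms of GL(2) from the analytic point of view}, Proc. Sympos. Pure Math. 33, part 1 (1979).
\bibitem[Hu20]{Hu} Y. Hu, \emph{The Petersson/Kuznetsov trace formula with prescribed local ramifications}, arXiv:2005.09949.
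\bibitem[HPY24]{HPY} Y. Hu, I. Petrow and M. P. Young, \emph{A generalized PGL(2) Petersson/Bruggeman--Kuznetsov formula for analytic applications}, arXiv:2411.05672.
\bibitem[ILS00]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000).
\bibitem[JL70]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on GL(2)}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem[Kat88]{Kat} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies 116, 1988.
\bibitem[KS03]{KS} H. Kim and P. Sarnak, Appendix 2 to H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, J. Amer. Math. Soc. 16 (2003).
\bibitem[KL13]{KL} A. Knightly and C. Li, \emph{Kuznetsov's trace formula and the Hecke eigenvalues of Maass forms}, Mem. Amer. Math. Soc. 224 (2013).
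\bibitem[Mag12]{Mag} P. Maga, \emph{A semi-adelic Kuznetsov formula over number fields}, arXiv:1209.5220.
\bibitem[Mic95]{Mic} P. Michel, \emph{Autour de la conjecture de Sato--Tate pour les sommes de Kloosterman I}, Invent. Math. 121 (1995).
\bibitem[MV10]{MV} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $\mathrm{GL}_2$}, Publ. Math. IH\'ES 111 (2010).
\bibitem[Nel16]{Nel} P. D. Nelson, \emph{Analytic isolation of newforms of given level}, arXiv:1601.02530.
\bibitem[Qi16]{Qi} Z. Qi, \emph{Theory of fundamental Bessel functions of high rank}, arXiv:1612.03553.
\bibitem[Shi80]{Shi} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. 313 (1980).
\bibitem[Tun78]{Tun} J. Tunnell, \emph{On the local Langlands conjecture for GL(2)}, Invent. Math. 46 (1978).
\bibitem[Xi26]{Xi} P. Xi, \emph{Horizontal moments of Kloosterman sums and a density version of sieves}, arXiv:2610.11083.
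\bibitem[Yos97]{Yos} E. Yoshida, \emph{Remark on the Kuznetsov trace formula}, in Analytic number theory (Kyoto, 1996), Cambridge Univ. Press, 1997.
\bibitem[You17]{You} M. P. Young, \emph{Explicit calculations with Eisenstein series}, arXiv:1710.03624.
\end{thebibliography}
\end{document}
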